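# Nernst Effect, Seebeck Effect, and Vortex Pinning: An Exact Relation and Optimal Bounds for the Mixed State

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between the thermoelectric and resistivity tensors of the mixed state is derived for interacting vortices with the Magnus force, arbitrary pinning, and noise at the local temperature. The vortex entropy in the accepted relation must be replaced by a pinning-dependent tensor, for which an exact formula is given. Its departure from equilibrium is bounded by the measured conductivities and a static entropy fluctuation, at any pinning strength and Hall angle. A second bound limits the extra Seebeck term by the sine of the free flux flow Hall angle. Explicit landscapes show that both bounds are optimal for noninteracting vortices over a wide range of conductivities. Resistivities alone cannot fix the correction: two landscapes can have the same resistivity at all temperatures and different Nernst signals.

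PACS numbers: 74.25.Fy; 74.60.Ge

## I. Introduction

How much entropy a moving vortex carries is still disputed. Experiments obtain it by comparing thermoelectric and electric measurements on one sample. For arbitrary Hall angle, Ao [1] expressed this comparison as

$$
\mathbf E=\rho\left[\sigma_nS_n\nabla T+\frac{s_\phi}{\Phi}\,\nabla T\times\hat z\right]. \tag{1}
$$

Here $\rho$ is the resistivity tensor, $\sigma_n$ and $S_n$ are the conductivity and Seebeck coefficient of the normal fluid, $s_\phi$ is the vortex entropy, and $\Phi$ is the flux quantum with the sign of the field. Pinning is supposed to enter only through $\rho$. The small Hall angle form of Eq. (1) remains the standard way to extract the entropy [2].

Later theory has revised the value of $s_\phi$ [3], and simulations have found Nernst signals that do not follow a simple entropy per vortex [4,5]. To our knowledge, no theory says how far Eq. (1) can fail in a pinned sample of known resistivity.

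We answer this question for the equation of motion used in Ref. [1]. The ingredient missing there is that a temperature gradient also makes the noise nonuniform, so that vortices transport part of their pinning and interaction energy as heat. Equation (8) below is the exact replacement for Eq. (1). The main new results are Eqs. (11) and (17)–(19), which bound the correction without any expansion in the pinning, the interaction or the Hall angle.

## II. Derivation Based on the Local Noise Temperature and the Two-fluid Model

Take $N$ vortices of density $n$ in a periodic cell of a film, with $B=n\Phi$. Currents and conductivities refer to the sheet, and $k_B=1$. Define the matrix $\epsilon$ by $\epsilon\mathbf a=\mathbf a\times\hat z$. The equation of motion is

$$
m_v\ddot{\mathbf r}_i=-\Gamma\dot{\mathbf r}_i+\mathbf F-\nabla_iU-s_\phi(\mathbf r_i)\nabla T+\boldsymbol\zeta_i,\qquad \Gamma=\eta+\gamma\epsilon . \tag{2}
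$$

The friction is $\eta>0$, the Magnus coefficient is $\gamma\ne0$, and $\mathbf F$ is the Lorentz force of an applied supercurrent. The free flux flow Hall angle obeys $\tan\theta_f=\gamma/\eta$. The white noise $\boldsymbol\zeta_i$ has strength $2\eta T_i$, where $T_i=T(\mathbf r_i)$.

The potential is $U=\sum_iU_i$, with

$$
U_i=u(\mathbf r_i)+\tfrac12\sum_{j\ne i}V(|\mathbf r_{ij}|),\qquad \mathbf r_{ij}=\mathbf r_i-\mathbf r_j .
$$

The pinning potential $u$ and the screened interaction $V$ are smooth and otherwise arbitrary. They may depend on temperature, in which case $U_i$ is evaluated at $T_i$.

We first let $m_v\to0$; the mass is restored in Sec. V. The velocities are then locally Maxwellian, and the stationary probability $P$ and its currents $\mathbf I_i$ satisfy [6]

$$
\Gamma\mathbf I_i=P(\mathbf F-\nabla_iU-s_\phi\nabla T)-\nabla_i(T_iP),\qquad \sum_i\nabla_i\cdot\mathbf I_i=0 . \tag{3}
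$$

Write $P=P_{\rm loc}(1+\psi/T)$, where $P_{\rm loc}\propto\exp\{-\sum_j[U_j-\mu(\mathbf r_j)]/T_j\}$ and $\mu$ is the vortex chemical potential. Then

$$
T_i\nabla_i\ln P_{\rm loc}=-\sum_j\frac{T_i}{T_j}\nabla_iU_j+\frac{U_i-\mu}{T}\nabla T+\nabla\mu .
$$

To first order, $T_i/T_j-1=\mathbf r_{ij}\cdot\nabla T/T$. Put $\mathbf I_i=P_0\mathbf w_i$, with $P_0$ the Gibbs distribution. Equation (3) becomes

$$
\Gamma\mathbf w_i=\mathbf F_i-\nabla_i\psi,\qquad \sum_i\nabla_i\cdot(P_0\mathbf w_i)=0, \tag{4}
$$

where $\mathbf F_i=\mathbf F-\nabla\mu-S_i\nabla T$ and

$$
S_i=s_\phi(\mathbf r_i)+1+\frac{U_i-\mu}{T}-\frac1{2T}\sum_{j\ne i}\nabla V(\mathbf r_{ij})\,\mathbf r_{ij}^{\mathsf T}. \tag{5}
$$

The symmetric matrix $S_i$ is the local entropy of vortex $i$.

Only the gradients of $T$ and $\mu$ drive Eq. (4). As usual [7], the bulk coefficients are defined by taking these gradients uniform and $\psi$ periodic. Since $\mu$ is $\Phi$ times the thermodynamic magnetic field, $\mathbf F-\nabla\mu=\Phi\epsilon\mathbf j_s$, where $\mathbf j_s$ is the transport supercurrent with the magnetization current removed [8]. A different convention for that subtraction adds a constant to $S_i$ and does not affect the bounds below.

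Let $\langle\cdots\rangle$ denote the average over $P_0$, over $i$, and, if desired, over an ensemble of landscapes. Use the scalar product $(\mathbf w,\mathbf w')=\langle\mathbf w_i^\dagger\mathbf w_i'\rangle$. Let $\Pi$ project orthogonally onto the fields obeying the second of Eqs. (4). The orthogonal complement consists of the gradients, so

$$
\mathbf w=G\{\mathbf F_i\},\qquad G=(\Pi\Gamma\Pi)^{-1}\Pi .
$$

The inverse exists on the range of $\Pi$, because the symmetric part of $\Pi\Gamma\Pi$ there is $\eta$.

The drift velocity is $\mathbf v=\langle\mathbf w\rangle$. For a uniform force write $\mathbf v=M\mathbf F$. For a constant vector $\mathbf a$, the field $\mathbf W=G^{\mathsf T}\mathbf a$ is the isothermal flow with the Magnus force reversed. It satisfies

$$
\mathbf a\cdot\mathbf v=\langle\mathbf W_i\cdot\mathbf F_i\rangle,\qquad
\langle\mathbf W\rangle=M^{\mathsf T}\mathbf a,\qquad
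\eta\langle|\mathbf W|^2\rangle=\mathbf a\cdot M\mathbf a . \tag{6}
$$

The last equality follows by taking the scalar product of $\Pi\Gamma^{\mathsf T}\mathbf W=\Pi\mathbf a$ with $\mathbf W$. A nonzero constant is not the gradient of a periodic function, so $\mathbf W\neq0$ and $\Lambda=M^{-1}$ exists.

Choose $\mathbf a=\Lambda^{\mathsf T}\mathbf b$ and call the resulting flow $\mathbf W_{\mathbf b}$. Its mean is $\mathbf b$, and Eq. (6) gives

$$
\Lambda\mathbf v=\Phi\epsilon\mathbf j_s-\hat s\nabla T,\qquad
\mathbf b\cdot\hat s\,\mathbf g=\langle\mathbf W_{\mathbf b}\cdot S\mathbf g\rangle \tag{7}
$$

for all vectors $\mathbf b$ and $\mathbf g$. The transport entropy $\hat s$ is thus the local entropy weighted by the flow.

The Josephson relation $\mathbf E=-B\epsilon\mathbf v$ now reads

$$
\sigma_s\mathbf E=\mathbf j_s+\Phi^{-1}\epsilon\hat s\nabla T,\qquad \sigma_s=\frac{\epsilon^{\mathsf T}\Lambda\epsilon}{n\Phi^2}.
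$$

As in Ref. [1], we add a uniform normal fluid with $\mathbf j_n=\sigma_n(\mathbf E-S_n\nabla T)$ and impose $\mathbf j_s+\mathbf j_n=0$. The result is

$$
\boxed{\ \mathbf E=\rho\left[\sigma_nS_n+\Phi^{-1}\epsilon\,\hat s\right]\nabla T,\qquad \rho=(\sigma_s+\sigma_n)^{-1}.\ } \tag{8}
$$

Equation (1) is the case in which $S_i$ is replaced by a constant.

We call a sample *isotropic* if it, or its ensemble, has the rotations and mirrors of a square or a hexagon. Then $\hat s=s_1+s_2\epsilon$, and the Seebeck and Nernst signals are

$$
\frac{E_x}{\nabla_xT}=S_n\rho_{xx}\sigma_{n,xx}(1+\tan\theta\tan\theta_n)+\frac{\rho_{xx}}{\Phi}(s_1\tan\theta-s_2), \tag{9}
$$

$$
\frac{E_y}{\nabla_xT}=S_n\rho_{xx}\sigma_{n,xx}(\tan\theta-\tan\theta_n)-\frac{\rho_{xx}}{\Phi}(s_1+s_2\tan\theta). \tag{10}
$$

Here $\tan\theta=\rho_{yx}/\rho_{xx}$, and $\theta_n$ is the Hall angle of the normal fluid. The component $s_2$ has no counterpart in Eq. (1).

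## III. Bounds Based on the Electric Measurements

Put $\delta S=S-\langle S\rangle$ and $\delta\hat s=\hat s-\langle S\rangle$. The average $\langle S\rangle$ is a static equilibrium quantity, so all the dynamics is in $\delta\hat s$.

Equation (7) gives $\mathbf b\cdot\delta\hat s\,\mathbf g=\langle(\mathbf W_{\mathbf b}-\mathbf b)\cdot\delta S\,\mathbf g\rangle$. For a unit vector $\mathbf b$, Eq. (6) gives $\langle|\mathbf W_{\mathbf b}-\mathbf b|^2\rangle=\mathbf b\cdot\Lambda\mathbf b/\eta-1$. The Schwarz inequality therefore yields, for a sample of any symmetry,

$$
(\mathbf b\cdot\delta\hat s\,\mathbf g)^2\le\langle|\delta S\,\mathbf g|^2\rangle\left(\frac{\sigma_{s,\perp\perp}}{\sigma_{f,xx}}-1\right). \tag{11}
$$

Here $\perp$ is the direction normal to $\mathbf b$, and $\sigma_f=\Gamma/n\Phi^2$ is the free flux flow conductivity. In particular, $\mathbf b\cdot\delta\hat s=0$ along any guiding direction in which pinning adds no drag.

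For an isotropic sample, the Hall conductivity allows a considerably finer statement. Define the measured numbers

$$
X=\frac{\sigma_{s,xx}}{\sigma_{f,xx}},\quad Y=\frac{\sigma_{s,xy}}{\sigma_{f,xy}},\qquad
q_+=\frac{X+Y}2-1,\quad q_-=\frac{X-Y}2 . \tag{12}
$$

Split $\delta S=S_0+S_2$ into a scalar and a traceless part, with variances

$$
\Sigma_0=\langle S_0^2\rangle,\qquad \Sigma_2=\tfrac12\langle{\rm tr}\,S_2^2\rangle .
$$

The part $S_2$ comes only from the interaction. We write $\bar s$ for the scalar $\langle S\rangle$.

**Spectral representation.** Let $P_\pm$ project onto the eigenspaces $\epsilon=\pm i$, and let $\mathbf e=(1,i)/\sqrt2$, so that $P_+\mathbf e=\mathbf e$. Acting on $\mathbf e$, the tensors $\Gamma$, $\Lambda$ and $\delta\hat s$ become the numbers

$$
\Gamma_c=\eta+i\gamma,\qquad \Lambda_c=\eta X+i\gamma Y,\qquad \delta s=s_1-\bar s+is_2 .
$$

Introduce $A=P_+\Pi P_+$ and $C=P_+\Pi P_-$. They obey $0\le A\le1$ and $CC^\dagger=A-A^2$. Since $\Gamma=\Gamma_cP_++\Gamma_c^*P_-$ and $P_+\Pi(\Pi P_+\Pi)=AP_+\Pi$, we have

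$$
\Lambda_cP_+G=\xi(A)P_+\Pi,\qquad \xi(x)=\frac{\Lambda_c}{\Gamma_cx+\Gamma_c^*(1-x)} .
$$

Let $\nu$ be the spectral measure of $A$ in the constant field $\mathbf e$. It is a probability measure on $[0,1]$. The identity $(\mathbf e,G\mathbf e)=1/\Lambda_c$ becomes $\int x\xi\,d\nu=1$.

The field $S_0\mathbf e$ lies in the range of $P_+$, is orthogonal to $\mathbf e$, and has squared norm $\Sigma_0$. The matrix $S_2$ anticommutes with $\epsilon$, so $S_2\mathbf e$ lies in the range of $P_-$. Its squared norm is $\Sigma_2$. From $\delta s=\Lambda_c(\mathbf e,G\,\delta S\,\mathbf e)$ we obtain

$$
\delta s=\big(\mathbf e,[A\xi(A)-1]S_0\mathbf e\big)+\big(\mathbf e,\xi(A)CS_2\mathbf e\big). \tag{13}
$$

Now multiply $[\Gamma_cx+\Gamma_c^*(1-x)]\xi=\Lambda_c$ by $x\xi^*$ and integrate. The real and imaginary parts, compared with Eq. (12), give

$$
\int|x\xi-1|^2d\nu=q_+,\qquad \int x(1-x)|\xi|^2d\nu=q_- . \tag{14}
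$$

The electric measurements therefore fix both norms needed in Eq. (13). Equation (14) also shows that $q_\pm\ge0$. Hence $|Y|\le X$ and $|\arg\Lambda_c|\le|\theta_f|$.

**Mirror symmetry.** Combine the reflection $y\to-y$ with complex conjugation. This antiunitary operation commutes with $\Pi$ and $P_\pm$, and leaves $\mathbf e$, $S_0\mathbf e$ and $S_2\mathbf e$ unchanged. Consequently $(\mathbf e,h(A)S_0\mathbf e)$ and $(\mathbf e,h(A)CS_2\mathbf e)$ are real for every real function $h$.

We may therefore take real parts inside Eq. (13). For any angle $\alpha$, write $e^{-i\alpha}\xi=|\xi|e^{i\chi}$ and $Z=x|\xi|\cos\chi$. The mean of $Z$ is $\cos\alpha$, and the Schwarz inequality gives

$$
|{\rm Re}(e^{-i\alpha}\delta s)|\le\Big[\Sigma_0\int(Z-\cos\alpha)^2d\nu\Big]^{1/2}
+\Big[\Sigma_2\int x(1-x)|\xi|^2\cos^2\!\chi\,d\nu\Big]^{1/2}. \tag{15}
$$

**The variance of $Z$.** By Eq. (14), the first integral is at most $q_+$. There is also a second estimate. The definition of $\xi$ can be written as

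$$
x\xi+(1-x)\xi e^{-2i\theta_f}=\Lambda_c/\Gamma_c=1+q_++q_-e^{-2i\theta_f}.
$$

Multiply by $e^{-i\alpha}$ and take the real part:

$$
Z+(1-x)|\xi|\cos(\chi-2\theta_f)=L,\qquad L=(1+q_+)\cos\alpha+q_-\cos(\alpha+2\theta_f).
$$

It follows that, for every $x$,

$$
Z(L-Z)=x(1-x)|\xi|^2\big[\cos^2(\chi-\theta_f)-\sin^2\theta_f\big]\ge-x(1-x)|\xi|^2\sin^2\theta_f .
$$

Integration gives $\int Z^2d\nu\le L\cos\alpha+q_-\sin^2\theta_f$. Using $\cos\alpha\cos(\alpha+2\theta_f)+\sin^2\theta_f=\cos^2(\alpha+\theta_f)$, we find

$$
\int(Z-\cos\alpha)^2d\nu\le q_+\cos^2\alpha+q_-\cos^2(\alpha+\theta_f). \tag{16}
$$

**Results.** Inserting Eq. (14) into Eq. (15) and maximizing over $\alpha$ gives

$$
\boxed{\ \sqrt{(s_1-\bar s)^2+s_2^2}\ \le\ \sqrt{q_+\Sigma_0}+\sqrt{q_-\Sigma_2}\ .\ } \tag{17}
$$

Next take $\alpha=\pi/2$. Both the numerator and the denominator of $\xi$ have phases of magnitude at most $|\theta_f|$, so $|\cos\chi|\le2|\sin\theta_f|$. Equations (14)–(16) give

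$$
\boxed{\ |s_2|\ \le\ |\sin\theta_f|\,\sqrt{q_-}\,\big(\sqrt{\Sigma_0}+2\sqrt{\Sigma_2}\big).\ } \tag{18}
$$

When $\Sigma_2=0$, Eqs. (15) and (16) for all $\alpha$ place $\delta s$ in the set $\sqrt{\Sigma_0}\,(t_1\sqrt{q_+}+t_2\sqrt{q_-}\,e^{-i\theta_f})$, with real $t_1^2+t_2^2\le1$. For $q_\pm>0$ this is the ellipse

$$
\frac{(s_1-\bar s+s_2\cot\theta_f)^2}{q_+}+\frac{s_2^2}{q_-\sin^2\theta_f}\le\Sigma_0 . \tag{19}
$$

No constant in these bounds depends on $N$ or on the cell size. They survive the thermodynamic limit whenever the quantities in them converge.

For noninteracting vortices with $s_\phi=-\partial u/\partial T$, the static quantities are calorimetric. The free energy per vortex is $\mu-T$. Differentiating it at fixed $N$ shows that $\bar s$ is the thermodynamic entropy per vortex. A second derivative gives $T\partial\bar s/\partial T=\Sigma_0+T\langle\partial s_\phi/\partial T\rangle$.

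Thus $\Sigma_0$ is the heat capacity per vortex less the mean core contribution, which we denote by $c_{\rm pos}$. With $k_B$ restored,

$$
|\delta s|^2\le k_Bc_{\rm pos}\,q_+,\qquad s_2^2\le k_Bc_{\rm pos}\,q_-\sin^2\theta_f . \tag{20}
$$

These inequalities contain no adjustable parameter.

## IV. Solvable Pinning Models

This section treats noninteracting vortices. Then $S=s_0-\ln\tilde n(\mathbf r)$, where $\tilde n\propto e^{-u/T}$ is the density relative to its mean. For uniform $s_\phi$, the constant $s_0$ is the transport entropy without pinning. Steps in the potentials below are understood as limits of smooth ones.

### A. Equal resistivities with unequal Nernst signals

Let $u=u(x)$ and let $s_\phi$ be uniform. Continuity gives $W_x=b_x/\tilde n$. The $y$ component of the force equation makes $\eta W_y+\gamma W_x$ constant. Hence

$$
\mathbf W_{\mathbf b}-\mathbf b=b_x(1/\tilde n-1)(1,-\tan\theta_f).
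$$

The same force equation shows that $\Lambda$ and $\Gamma$ have equal second columns. Equations (6) and (7) then give

$$
\Lambda=\Gamma+\frac{\eta}{\cos^2\theta_f}\Big(\overline{e^{u/T}}\;\overline{e^{-u/T}}-1\Big)\hat x\hat x^{\mathsf T},\qquad
\hat s_{xx}=s_0+\frac{\overline u}{T}+\ln\overline{e^{-u/T}}, \tag{21}
$$

where the overlines on $u$ and its exponentials denote area averages.

The tensor $\Lambda$ is invariant under $u\to-u$, but $\hat s_{xx}$ is not. If $u=-U_0$ on a fraction $f$ of the area and vanishes elsewhere, the two values of $\hat s_{xx}$ differ by $(1-2f)U_0/T+O(1)$ at low temperature.

These two samples have the same resistivity tensor at every temperature, and the same $\eta$, $\gamma$ and $s_\phi$. Their transport entropies differ by an arbitrarily large amount. No formula built only from the dc resistivities and the parameters of the unpinned material can therefore replace Eq. (8).

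### B. Coated discs

Consider a unit disc with a concentric core of area fraction $f$. The density in the core is $1+c$ times that in the shell. Let $\Delta S$ be the local entropy of the shell minus that of the core. It can be set freely through $s_\phi(\mathbf r)$.

For the force $\mathbf e$, put $\Gamma\mathbf w=\nabla\Psi$. In polar coordinates take

$$
\sqrt2\,\Psi=k_1re^{i\varphi}\ \ \text{(core)},\qquad \sqrt2\,\Psi=(k_2r+k_3/r)e^{i\varphi}\ \ \text{(shell)}.
$$

Continuity of $\Psi$ and of the normal current requires

$$
k_1=k_2+k_3/f,\qquad (1+c)k_1=k_2-e^{2i\theta_f}k_3/f .
$$

With $\kappa=(1+e^{2i\theta_f})^{-1}$, the solution is $k_2=(1+c\kappa)k_1$ and $k_3=-fc\kappa k_1$. We normalize by $k_2+k_3=1$.

On the rim, both $\Psi$ and the normal current are those of uniform fields. Scaled copies of the disc, filling the cell with square symmetry, therefore join into an exact solution [9].

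The $P_+$ amplitude of $\mathbf w$ is $k_1/\Gamma_c$ in the cores and $k_2/\Gamma_c$ in the shells. The cores hold a fraction $p_1=f(1+c)/(1+fc)$ of the vortices. The mean amplitude is $1/\Lambda_c$. By the reality property of Sec. III, its covariance with $S$ is $\delta s/\Lambda_c$. With $d=1+fc+(1-f)c\kappa$, we obtain

$$
\frac{\Lambda_c}{\Gamma_c}=1+\frac{f(1-f)c^2\kappa}{d},\qquad
\delta s=\Delta S\,\frac{f(1-f)c(1+c)\kappa}{(1+fc)\,d},\qquad
\Sigma_0=p_1(1-p_1)\Delta S^2 . \tag{22}
$$

For uniform $s_\phi$ and wells of fixed depth $U_0$, we have $1+c=e^{U_0/T}$ and $\Delta S=U_0/T$. At low temperature $\bar s\to s_0+\ln f$, and for a small Hall angle

$$
s_1\simeq\frac{1-f}{1+f}\,\frac{U_0}{T}. \tag{23}
$$

The pinning contribution can thus dominate the entropy in an isotropic sample too.

### C. Optimality of the bounds

We need one further operation. At the centre of the cell, add a well of radius $r_0\to0$ that holds a fixed fraction $p$ of the vortices. Give it a bounded local entropy $S_t$, and keep the density and $S$ outside unchanged.

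To estimate its effect, flatten the old $\Psi$ over the well and use this as a comparison function. Its gradient changes by $O(r_0)$ in $L^2$. Since the symmetric part of $\Gamma^{-1}$ is positive, the true solution differs from the comparison function by $O(r_0)$ in the density-weighted gradient norm. The integrated current in the well therefore vanishes, and the current outside is unchanged in the limit.

Hence $\hat s$ is unchanged, while $\Lambda$, $1+q_+$ and $q_-$ are divided by $1-p$.

*Nernst term.* Start from empty cores, $c\to-1$, with a constant local entropy $S_m$. Equation (22) gives $q_+=0$ and $q_-=f$. After the well is added,

$$
q_+=\frac p{1-p},\quad q_-=\frac f{1-p},\quad \delta s=p(S_m-S_t),\quad \Sigma_0=p(1-p)(S_m-S_t)^2 .
$$

Thus $s_1-\bar s=\pm\sqrt{q_+\Sigma_0}$, which is equality in Eq. (17). As $p$ and $f$ vary, these samples cover every allowed pair $(X,Y)$ with $Y>0$.

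*Seebeck term.* Let $f\to1$ and $c\to\infty$ with $(1-f)c=\beta$ fixed. The shells become thin barriers. Equation (22) gives $\Lambda_c/\Gamma_c-1\to\beta\kappa$ and $\delta s/\sqrt{\Sigma_0}\to\pm\sqrt\beta\,\kappa$. Since $\kappa=|\kappa|e^{-i\theta_f}=|\kappa|^2(1+e^{-2i\theta_f})$, this means

$$
q_+=q_-=\beta|\kappa|^2,\qquad \delta s=\pm\sqrt{q_-\Sigma_0}\;e^{-i\theta_f}.
$$

Equations (17), (18) and (19) all become equalities, with $Y=1$ and any $X>1$.

Now add a well with $S_t=\bar s$. It leaves $s_2$ and the product $q_-\Sigma_0$ unchanged. Equality in Eq. (18) therefore extends to every allowed pair with $Y\ge1$. This range includes the much discussed case in which pinning does not alter the Hall conductivity [10].

## V. Further Discussions

**Vortex mass.** Equations (7)–(11) extend to $m_v>0$. Let $K_i=m_v|\dot{\mathbf r}_i|^2/2T$, and let $\mathcal L$ be the generator of Eq. (2) in equilibrium. Including the Maxwellian factor in $P_{\rm loc}$ gives the linear response

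$$
\mathbf a\cdot\mathbf v=T^{-1}\big\langle\Xi\;\dot{\mathbf r}_i\cdot[\mathbf F_i-(K_i-2)\nabla T]\big\rangle,\qquad -\mathcal L\,\Xi=\sum_i\mathbf a\cdot\dot{\mathbf r}_i .
$$

Define $\mathbf W_i=m_v^{-1}\partial\Xi/\partial\dot{\mathbf r}_i$. Gaussian integration by parts in the velocities gives the first two of Eqs. (6), with $S_i$ replaced by $S_i+K_i-1$. The third follows from $-\langle\Xi\mathcal L\Xi\rangle=N\eta T\langle|\mathbf W|^2\rangle$. As $K_i$ has unit mean and variance, the only change in Eq. (11) is that $|\mathbf g|^2$ is added to $\langle|\delta S\,\mathbf g|^2\rangle$. The finer bounds (17)–(19) have been proved only for $m_v\to0$.

**Earlier work.** The two-fluid closure is Ao's [1]. Equation (5) agrees with the argument of Ref. [3] that the uniform electromagnetic self-energy drops out, since it cancels between $U_i$ and $\mu$. The core entropy, however, is only one of the remaining terms.

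Raghu *et al.* [4] identified the transverse thermoelectric conductivity with the vortex thermopower. Andersson and Lidmar [5] derived a Kubo formula from a local noise temperature in junction arrays, and found sign changes of the Nernst signal numerically. Neither work bounds the signal by the resistivities. Transport caused by nonuniform noise in a potential goes back to Büttiker, van Kampen and Landauer [6]. The mobility in Eq. (21) is known [11].

Several tools come from the theory of composites. These are the spectral representation [12], the coated discs [9], and the use of one measured coefficient to bound another [13]. The linear link between $\delta s$ and $\Lambda_c$ in Eq. (22) is of the known two-phase type [14]. Restrictions on the conductivities alone, such as $q_\pm\ge0$, have analogues there [13], and we do not claim them as new. What we believe to be new are the thermoelectric bounds for interacting vortices, the estimate (16), and the proof of optimality.

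**Experiments.** At small Hall angle, the usual ratio of Nernst signal to resistivity measures $s_1$. Equation (17) supplies its error bar as an estimate of $\bar s$. The required $\sigma_f$ can be measured above the depinning frequency [15]. For example, if $X=1.1$ and $Y=1$, the error is below $0.23(\sqrt{\Sigma_0}+\sqrt{\Sigma_2})$.

Equation (18) shows that the extra Seebeck term carries a factor $\sin\theta_f$. The scaling of the Seebeck signal with $\rho_{xx}$ can therefore remain accurate where the Nernst entropy is strongly changed by pinning. We have made no fit to data.

**Limitations.** The vortices are classical and of one sign. The coefficients $\eta$ and $\gamma$, the normal fluid and the imposed temperature gradient are uniform. With interactions, $\Sigma_0$ and $\Sigma_2$ are static correlation functions but are not calorimetric quantities. We have not shown that the $\Sigma_2$ terms are optimal, nor that every point allowed by Eqs. (17) and (19) is realized. For a particular landscape deep in the activated regime, the bounds may be far from equality.

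## VI. Alternative Vortex Dynamics Model

A drag by the normal current [16] replaces the friction in Eq. (2) by the force $(D-D'\epsilon)(\mathbf v_n-\dot{\mathbf r}_i)$. This changes $\Gamma$ to $D+(\gamma-D')\epsilon$ and adds a uniform term to $\mathbf F$. All the results above for $\Lambda$ and $\hat s$ remain valid with the new $\Gamma$. Only the two-fluid closure changes.

For this model at small Hall angle, Ref. [1] obtained the Nernst to Seebeck ratio

$$
-\frac{n_n}{n_e}\,\frac{s_\phi}{\Phi}\,\frac{\rho_{n,xx}}{S_n},
$$

where $n_n/n_e$ is the normal fraction. Taking $S_n\propto n_n$ and $s_\phi\to0$, it concluded that the ratio must vanish on cooling. Because the measured ratio grows, the drag forces were rejected.

In a pinned sample, $s_\phi$ in this expression must be replaced by $s_1$. Equation (23) shows that $s_1$ can grow as $U_0/T$ throughout the classical activated regime. The drag model can then also give a growing ratio. This does not show that drag forces exist, but the test cannot exclude them unless the pinning contribution is controlled.

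## VII. Summary

We have obtained the exact linear relation between the thermoelectric and electric tensors for pinned, interacting vortices with the Magnus force, within the two-fluid model. The scalar vortex entropy is replaced by a flow-weighted tensor that the resistivities cannot determine. They do bound its departure from equilibrium, through Eqs. (11) and (17)–(19). For noninteracting vortices the bounds involve only measurable quantities. The Nernst bound is then optimal whenever pinning preserves the sign of the Hall conductivity, and the Seebeck bound whenever $Y\ge1$.
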